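\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\F{{\mathbb F}}
\def\OO{{\cal O}}
\def\gg{{\mathfrak g}}
\def\pa{\partial}
\def\Hom{{\rm Hom}}
\def\Proof{\noindent{\bf Proof.} }
\def\qed{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\title{Undecidability of the irreducibility problem\\
for Weyl algebras and enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether a differential operator in three
variables, with coefficients in $\Q[x_1,x_2,x_3]$, generates a maximal left
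ideal. This holds in the Weyl algebra and in the algebra of differential
operators with rational coefficients. To this end we encode a computation in
an operator preserving the degree of polynomials. Then we perturb this operator
so that a polynomial solution is the only possible cause of reducibility. We
deduce that simplicity of finitely presented modules is undecidable for every
split simple Lie algebra over $\Q$ of rank at least four. Also, we show that
the existence of a polynomial solution of a single equation, and the
isomorphism of finitely presented modules, are undecidable in two variables.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 16S32, 03D35, 17B35, 32S65

\section{Introduction}

Algorithms for reducing a linear differential equation to simpler ones go back
to E.~Beke \cite{Be}, who showed how to decide whether an ordinary equation with
rational coefficients is irreducible. Later, R.~Block \cite{Bl} described the
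simple modules over the first Weyl algebra and over $U(sl(2))$ in terms of
irreducible operators in one variable.

Let $A_n(\K)$ be the Weyl algebra generated by
$x_1,\dots,x_n,\pa_1,\dots,\pa_n$ over a field $\K\subset\C$, and let $B_n(\K)$
be the algebra of differential operators with coefficients in
$\K(x_1,\dots,x_n)$. A system of linear equations for one unknown function is a
left ideal of one of these algebras. The system is called {\em irreducible} if
the ideal is maximal, i.e. if the quotient module is simple. The
{\em irreducibility problem} asks for an algorithm recognizing this property.

Much is known for systems with a finite dimensional space of solutions. Beke's
method was extended to them in \cite{LST}. For holonomic modules one can also
compute the polynomial and rational solutions \cite{OTT} and decide whether two
modules are isomorphic \cite{TW}.

However, a single equation in $n\ge 2$ variables is not holonomic. J.~Stafford
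\cite{S2} discovered that such an equation can nevertheless be irreducible.
J.~Bernstein and V.~Lunts \cite{BL,L} showed that this is the case for a very
general operator of sufficiently high degree. Operators of the first order were
studied from this viewpoint in \cite{C,P}. These works give sufficient
conditions for irreducibility. Decompositions of arbitrary systems, and
algorithms for some classes of them, were considered in \cite{GS}. As far as we
know, a general test has been neither found nor excluded.\footnote{This is not
the problem of writing an operator as a product. The degrees of the factors are
bounded in advance, whereas a left ideal containing the operator may need
generators of much higher degree.}

The aim of this paper is to prove that {\em no such test exists, even for a
single equation in three variables}. More precisely, the set of those
$L\in A_3(\Q)$ which generate a maximal left ideal of $A_3(\K)$ is not
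recursively enumerable, and the same is true for $B_3(\K)$. Thus, any
sufficient condition which can be checked by a finite computation misses some
irreducible equations.

The closest earlier results deal with solutions of a prescribed form. Hilbert's
tenth problem can be expressed via polynomials in the Euler operators
$x_i\pa_i$. In this way undecidability was proved for formal, polynomial and
rational solutions in sufficiently many variables \cite{DL,AP,Pa}. Systems of
linear differential equations have also been used to simulate machines in the
study of word problems (see the survey \cite{KS}). These results do not apply
to our problem, since irreducibility excludes solutions in all smaller modules
at once. For instance, a non-constant polynomial in the Euler operators is
never irreducible, because it kills a monomial with complex exponents.

Our operators have the form
\begin{equation}
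L=T+f(x,\pa)+g(x,\pa)+\pa_1^{\,a+2}.
\label{L}
\end{equation}
Here $T$ preserves the degree of polynomials and encodes a computation. The
other three terms lower the degree, so $L$ has a polynomial solution if and
only if $T$ does. On the other hand, these three terms determine all the
principal symbols of $L$. We choose them so that every nonzero proper quotient
of the module defined by $L$ maps onto the module of polynomials. As in
\cite{BL}, the quotients are controlled by the involutivity of their
characteristic varieties. But the genericity theorems of \cite{BL,L} cannot be
used here, since our characteristic hypersurfaces must contain certain
involutive subvarieties. The main work consists in finding all of them and
excluding the unwanted ones.

We do not settle the irreducibility problem in two variables.

Here is the plan of the paper. In section 2 we construct the operator $T$. In
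section 3 we choose the polynomials $f$ and $g$ and describe the relevant
involutive subvarieties. In section 4 we prove the main theorem and carry it
over to enveloping algebras.

\section{Polynomial solutions of equations in two variables}

In this section the ground field is $\Q$, and we write $A_n$ for $A_n(\Q)$.
Note that a system with coefficients in $A_n$ has a nonzero polynomial solution
over $\C$ if and only if it has one over $\Q$.

We use the model of computation introduced by J.~Conway \cite{Co}. A list
$r_1,\dots,r_s$ of positive rational numbers defines a map $\varphi$ of the
non-negative integers to themselves. Namely, $\varphi(n)=r_jn$, where $j$ is
the first index such that $r_jn$ is an integer. If there is no such index, we
call $n$ {\em terminal} and put $\varphi(n)=n$.

\begin{definition}
A program is a list $r_1,\dots,r_s$ together with a positive integer $n_0$. It
is called bounded if the sequence $n_j=\varphi^j(n_0)$ takes finitely many
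values.
\end{definition}

By \cite{Co}, no algorithm decides whether the sequence $n_j$ contains a
terminal number. It follows that {\em boundedness is undecidable}. Indeed, an
unbounded sequence contains no terminal number, and a bounded one can be
computed up to its first repetition. Since the bounded programs are recursively
enumerable, the unbounded ones are not.

Let $d$ be a common denominator of the $r_j$. For $0\le i<d$ we have
$$
\varphi(i+dk)=\beta_i+\alpha_ik,\qquad k\ge 0,
$$
with integers $\alpha_i\ge 1$, $\beta_i\ge 0$. Consider the following system in
the variables $x,y$ for the unknowns $c,F_i,G_i,H_i,u_i,v_i$, $0\le i<d$:
\begin{equation}
\begin{gathered}
\pa_xc=\pa_yc=0,\qquad \pa_xF_i=\pa_yG_i=\pa_yH_i=0,\\
G_i-F_i=(y-x^d)\,u_i,\qquad H_i-F_i=(y-x^{\alpha_i})\,v_i,\\
\sum_i\,(x^iG_i-2x^{\beta_i}H_i)=x^{n_0}c.
\end{gathered}
\label{sys}
\end{equation}
It encodes a functional equation of the kind associated with the Collatz
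problem in \cite{BM}.

\begin{proposition}\label{p:sys}
The system (\ref{sys}) has a nonzero polynomial solution if and only if the
program is bounded. In any such solution $c\ne 0$.
\end{proposition}

\Proof The first two lines say that $c$ is a constant, $F_i=F_i(y)$,
$G_i=F_i(x^d)$ and $H_i=F_i(x^{\alpha_i})$. They also determine $u_i$ and
$v_i$. The $F_i$ can be recovered from the polynomial
$F=\sum_ix^iF_i(x^d)$, which is arbitrary. Define a linear operator $\Phi$ on
$\Q[x]$ by $\Phi(x^n)=x^{\varphi(n)}$. Then the last line reads
$$
F-2\,\Phi F=c\,x^{n_0}.
$$

The operator $1-2\Phi$ is injective. Indeed, if $F=2\Phi F$ and $F$ has integer
coefficients, then they are divisible by all powers of $2$. So $c=0$ implies
$F=0$. If the program is bounded, $1-2\Phi$ preserves the finite dimensional
space spanned by the $x^{n_j}$ and is invertible on it. This gives a solution
with $c=1$.

Conversely, a solution with $c=1$ satisfies
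$$
\sum_{j<k}2^jx^{n_j}=F-2^k\,\Phi^kF
$$
for all $k$. The right hand side has at most twice as many monomials as $F$.
Hence the program is bounded.\qed

Now we pass from a system to a single equation. Let $E$ be the left
$A_2$-module whose generators are the unknowns of (\ref{sys}) and whose
relations are the equations. The polynomial solutions are the elements of
$\Hom(E,\Q[x,y])$.

\begin{proposition}\label{p:cyc}
The module $E$ is cyclic.
\end{proposition}

\Proof Call an element of $A_2$ a coordinate if it is the image of $\pa_y$
under an automorphism. The elements $\pa_x$, $\pa_y$ and $y-x^k$ are
coordinates. Each generator of $E$ is killed by a product of them, for example
$\pa_x\pa_y(y-x^d)u_i=0$. So $E$ is a quotient of a module having a finite
filtration with factors $S=A_2/A_2p$, where $p$ is a coordinate. It suffices to
show that any module with such a filtration is cyclic.

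We claim that for any nonzero $D\in A_2$ there is $s\in S$ with $A_2Ds=S$. We
may assume $p=\pa_y$, so that $S=A_1\otimes\Q[y]$, where $A_1$ is generated by
$x$ and $\pa_x$. Write $D=\sum_{i=1}^mD_i\otimes D_i'$, where $D_1\ne0$ and the
$D_i'$ are linearly independent operators in $y$. Since $A_1$ is simple, there
are $s_1,\dots,s_l\in A_1$ with $\sum_jA_1D_1s_j=A_1$.

Let $W$ be the span of the $D'_i$. A point $y_0$ and a jet of a polynomial $q$
at it define the linear form $D'\mapsto D'(q)(y_0)$ on $W$. These forms span
$W^*$ even if finitely many points are forbidden. So we can choose $l$ disjoint
groups of $m$ points with jets, each group giving a basis of $W^*$. Let $q_j$ be
a polynomial having the chosen jets at the points of the $j$-th group and zero
jets at the other points. Then the $ml$ polynomials $D_i'(q_j)$ are linearly
independent. Put $s=\sum_js_j\otimes q_j$. By the density theorem, differential
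operators in $y$ can send linearly independent polynomials to any prescribed
ones. Hence the submodule generated by
$$
Ds=\sum_{i,j}D_is_j\otimes D_i'(q_j)
$$
contains all the $D_1s_j\otimes1$ and coincides with $S$. The claim is proved.

Now use induction on the length of the filtration. Let $S\subset M$ be its
first term, and let the image of $w\in M$ generate $M/S$. Since $M$ is a
torsion module, $Dw=0$ for some $D\ne0$. Take $s$ as in the claim. The
submodule generated by $w+s$ contains $D(w+s)=Ds$. So it contains $S$ and
equals $M$.\qed

\begin{remark}\rm
The induction step is the one used in \cite{S1} for modules of finite length.
The cyclicity of all finitely generated torsion modules, conjectured by
Stafford, is proved in the recent preprint \cite{AMP}. We need only the
elementary case above.
\end{remark}

\begin{proposition}\label{p:T}
Given a program, one can compute operators $P\in A_2$ and $T\in A_3$ such that
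$T$ preserves each space of homogeneous polynomials and the following
conditions are equivalent: the program is bounded; $P$ kills a nonzero
polynomial; $T$ kills a nonzero polynomial.
\end{proposition}

\Proof Denote the generators of $E$ by $z_j$. By Proposition \ref{p:cyc} there
are $b_j,c_j\in A_2$ such that $z_j=b_j\sum_kc_kz_k$ in $E$ for all $j$. They
can be found by enumerating the consequences of (\ref{sys}). The polynomial
solutions of (\ref{sys}) correspond bijectively to the polynomials $w$ such
that the collection $(b_jw)$ solves (\ref{sys}) and $\sum_kc_kb_kw=w$. These
are finitely many equations $P_iw=0$.

Let $*$ be the anti-automorphism of a Weyl algebra exchanging each variable
with the corresponding derivative. It gives the adjoint for the positive
definite form $\langle x^\mu,x^\nu\rangle=\mu!\,\delta_{\mu\nu}$. Therefore the
kernel of $P=\sum_iP_i^*P_i$ on polynomials is the common kernel of the $P_i$.

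Next, write $P=\sum_{j\le k}P^{(j)}$, where $P^{(j)}$ changes the degree by
$j$. Introduce a third variable $z$ and put
$\widetilde P=\sum_jz^{k-j}P^{(j)}$. This operator changes the degree by $k$,
and $(\widetilde Pw)|_{z=1}=P(w|_{z=1})$. A homogeneous polynomial is
determined by its restriction to $z=1$. So $\widetilde P$ has a nonzero kernel
if and only if $P$ does. It remains to put $T=\widetilde P^*\widetilde P$.\qed

\begin{corollary}
No algorithm decides whether an element of $A_2$ kills a nonzero polynomial, or
whether two finitely presented $A_2$-modules are isomorphic.
\end{corollary}

\Proof The first assertion follows from Proposition \ref{p:T}. For the second
one compare $E$ with $\Q[x,y]\oplus E/A_2c$. If the program is unbounded, then
$\Hom(E,\Q[x,y])=0$ and the modules are not isomorphic. Otherwise there is a
homomorphism $E\to\Q[x,y]$ sending $c$ to $1$. It is split by $1\mapsto c$, so
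the modules are isomorphic.\qed

\section{Bihomogeneous hypersurfaces and their involutive subvarieties}

Consider the space $\C^6$ with the coordinates $x=(x_1,x_2,x_3)$,
$\xi=(\xi_1,\xi_2,\xi_3)$ and the Poisson bracket
$$
\{p,q\}=\sum_i\Big(\frac{\pa p}{\pa\xi_i}\frac{\pa q}{\pa x_i}
-\frac{\pa p}{\pa x_i}\frac{\pa q}{\pa\xi_i}\Big).
$$
We write $X_p$ for the vector field $\{p,\cdot\}$ and $V(\dots)$ for the zero
set in $\C^6$. A subvariety is {\em involutive} if its ideal is closed under the
bracket, or equivalently, if its tangent spaces at the smooth points are
coisotropic. Its components have dimension at least three, and those of
dimension three are Lagrangian. A subvariety is {\em bihomogeneous} if it is
stable under independent dilations of $x$ and $\xi$. We use several times the
fact that a derivation preserving an ideal of $\C[x,\xi]$ preserves its minimal
primes.

A {\em form of bidegree $(a,b)$} is a polynomial homogeneous of degree $a$ in
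$x$ and of degree $b$ in $\xi$. If $f$ is such a form and $e=\sum_ix_i\xi_i$,
then
\begin{equation}
\{f,e\}=(b-a)f.
\label{euler}
\end{equation}
The equation $e=0$ defines the flag threefold $\F\subset\PP^2\times\PP^2$. It
carries the contact form $\eta=\sum_i\xi_i\,dx_i$ with values in $\OO(1,1)$.
Let $Y_f\subset\PP^2\times\PP^2$ be the divisor $f=0$, and let
$\Sigma_f=Y_f\cap\F$ be the scheme-theoretic intersection. If $\Sigma_f$ is a
smooth surface, then locally $\eta|_{\Sigma_f}$ is the contraction of an area
form with a vector field. We call the zeros of this field the {\em singular
points}. The eigenlines of its linear part at such a point, and the ratio of
the eigenvalues, do not depend on the local choices.

\begin{definition}
A form $f$ over $\Q$ of bidegree $(a,b)$, $a,b\ge3$, is called admissible if
\begin{enumerate}
\item[(A1)] $Y_f$ is smooth and $\Sigma_f$ is a smooth surface;
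\item[(A2)] at each singular point the two eigenvalues are nonzero and distinct;
\item[(A3)] the Galois group of $\Q$ acts transitively on the pairs $(z,\ell)$,
where $z$ is a singular point and $\ell$ is an eigenline at $z$.
\end{enumerate}
\end{definition}

Under (A1) the varieties $Y_f$ and $\Sigma_f$ are irreducible, since ample
divisors in them and in $\PP^2\times\PP^2$ are connected. In particular, the
polynomial $f$ is irreducible. The canonical class of $\Sigma_f$ is
$K=\OO(a-2,b-2)$. It is ample, so $c_2(\Sigma_f)>0$. Put $N=\OO(1,1)$. Under
(A2) the number of singular points is
\begin{equation}
\delta=c_2(\Omega^1_{\Sigma_f}\otimes N)=c_2(\Sigma_f)+K\cdot N+N^2>0.
\label{delta}
\end{equation}

\begin{proposition}\label{p:dense}
For $a,b\ge3$ the admissible forms are Zariski dense in the space ${\cal V}$ of
all forms of bidegree $(a,b)$. For an admissible form the ratio of the
eigenvalues at any singular point is not a rational number.
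\end{proposition}

\Proof Condition (A1) holds for a general form by Bertini's theorem. The group
$SL(3)$ acts transitively on $\F$ and preserves $\eta$. So for local
computations we may work at the origin of the chart
$$
x=(1,s,t),\qquad \xi=(ps-t,-p,1),\qquad \eta=dt-p\,ds.
$$
The $2$-jet of $f\in{\cal V}$ at this point is arbitrary. The origin is a smooth
point of $\Sigma_f$ and a zero of $\eta|_{\Sigma_f}$ exactly when
$f=f_s=f_p=0$ and $\gamma=f_t\ne0$ there. Let $q(s,p)$ be the quadratic part of
$f|_{t=0}$. Then $\Sigma_f$ has the equation $t=Q(s,p)+\dots$ with
$Q=-q/\gamma$, and the linear part of our vector field is
$$
Q_p\,\frac{\pa}{\pa s}+(p-Q_s)\,\frac{\pa}{\pa p}.
$$
This is an arbitrary linear field of trace $1$. So the failure of (A2) at a
given point of $\F$ is a condition of codimension four. Since $\dim\F=3$, a
general form satisfies (A2).

The line $\ell$ through $(s,p)$ is an eigenline if and only if $2Q(s,p)=sp$,
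that is,
$$
2q(s,p)+\gamma sp=0.
$$
For a fixed $\ell$ this is a fourth linear condition on $f$, independent of the
first three. Thus, for a fixed $z$ the triples $(f,z,\ell)$ form an open subset
of a vector bundle over $\PP^1$. Consequently, the variety of all such triples
is irreducible and has the dimension of ${\cal V}$. It is defined over $\Q$, and
by (\ref{delta}) it dominates ${\cal V}$. By Hilbert's irreducibility theorem
\cite[Ch.~3]{Se}, the rational points of ${\cal V}$ whose fibre is a single
Galois orbit are Zariski dense. This gives (A3).

Finally, by (A3) the ratio $\lambda$ of the eigenvalues is Galois conjugate to
$\lambda^{-1}$. If it were rational, it would be $\pm1$. The value $1$ is
excluded by (A2), and the value $-1$ is excluded since the trace is
nonzero.\qed

The next proof combines the use of Galois transitivity from \cite{CM} with the
index computation for nodal invariant curves from \cite{CL}.

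\begin{proposition}\label{p:curves}
If $f$ is admissible, then $\Sigma_f$ contains no algebraic curve on which
$\eta$ restricts to zero.
\end{proposition}

\Proof Such curves are the invariant curves of the foliation defined by
$\eta|_{\Sigma_f}$. The normal bundle of this foliation is $N$. We need the
following facts \cite[Chs.~1--3]{Br}. At a singular point with nonzero
eigenvalues and $\lambda\notin\Q$ there are exactly two invariant branches. They
are smooth and tangent to the eigenlines. Further, let $C$ be a reduced
invariant curve which contains both branches at each singular point lying on
it. Then
\begin{equation}
N\cdot C=C^2=\sum_{z\in C}(\lambda_z+\lambda_z^{-1}+2),\qquad
N^2=\sum_{z\in\Sigma_f}(\lambda_z+\lambda_z^{-1}+2),
\label{index}
\end{equation}
where the sums run over singular points. These are the
G\'omez-Mont--Seade--Verjovsky, Camacho--Sad and Baum--Bott formulae.

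Since $N$ is ample, (\ref{index}) shows that each invariant curve passes
through a singular point. So there are finitely many irreducible invariant
curves. Suppose that their union $C$ is not empty. It is stable under all
automorphisms of the field $\C$. By (A3) it contains both branches at all the
singular points. Thus $C$ is a nodal curve with $\delta$ nodes, and
$N\cdot C=C^2=N^2$. By the Hodge index theorem $C$ is numerically equivalent to
$N$.

The curve $C$ has at most $N\cdot C=N^2$ components. So the genus formula gives
$$
\delta\le\frac12\,(N^2+K\cdot N)+N^2.
$$
Comparing with (\ref{delta}) we get $2c_2(\Sigma_f)\le(N-K)\cdot N$. The right
hand side is not positive because $a,b\ge3$. This is a contradiction.\qed

Note that $V(f,e)$ is irreducible. Indeed, all its components have dimension
four, so none of them lies in $V(x)\cup V(\xi)$, and $\Sigma_f$ is irreducible.

\begin{proposition}\label{p:inv}
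Let $f$ be admissible and let $Z\subsetneq V(f)$ be an irreducible involutive
subvariety.
\begin{enumerate}
\item If $Z$ is bihomogeneous, then it is $V(x)$, $V(\xi)$ or $V(f,e)$.
\item If $\dim Z=3$ and $Z$ is stable under the dilations
$(x,\xi)\mapsto(\tau^ux,\tau^v\xi)$, $\tau\in\C^*$, for some positive integers
$u,v$, then it is $V(x)$ or $V(\xi)$.
\end{enumerate}
\end{proposition}

\Proof 1. Assume that $Z$ is none of the three varieties. Then it is the cone
over a subvariety of $\PP^2\times\PP^2$ of dimension $\dim Z-2$.

Let $\dim Z=3$. Contracting the symplectic form with the generator of dilations
of $\xi$, we see that $\sum\xi_i\,dx_i$ vanishes on $Z$. Contracting further with
the generator of dilations of $x$, we see that $e$ vanishes on $Z$. So $Z$ gives
a curve forbidden by Proposition \ref{p:curves}.

Let $\dim Z=4$. The corresponding surface meets the ample divisor $\F$ in a
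curve. The cone $Z'$ over a component of this curve is a component of
$Z\cap V(e)$. The field $X_f$ preserves the ideal $I(Z)$. By (\ref{euler}) it
preserves $I(Z)+(e)$, so it is tangent to $Z'$. The field $X_e$ is tangent to
$Z'$ as well, since $Z'$ is bihomogeneous. By (A1), at a general point of $Z'$
these two fields are independent, and they span the kernel of the symplectic
form on $V(f,e)$. Hence $Z'$ is Lagrangian, and we are back in the previous
case.

2. By part 1 it suffices to show that $Z$ is bihomogeneous. If it is not, its
images under all dilations sweep out a dense subset of an irreducible
bihomogeneous variety of dimension four in $V(f)$. The general tangent space of
this variety contains a Lagrangian subspace. So the variety is involutive, and
it equals $V(f,e)$. Then $e$ vanishes on $Z$, and $X_e$ is tangent to $Z$.
Therefore $Z$ is stable under $(x,\xi)\mapsto(\tau x,\tau^{-1}\xi)$. Together
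with the given dilations this makes $Z$ bihomogeneous after all.\qed

By (\ref{euler}) the variety $V(f,e)$ is indeed involutive. In order to get rid
of it we add a second form to $f$.

\begin{definition}
Let $a\ge3$. Admissible forms $f$ and $g$ of bidegrees $(a,a+2)$ and $(a,a+1)$
constitute an admissible pair if
\begin{enumerate}
\item[(B1)] the divisors $Y_f$ and $Y_g$ meet transversally;
\item[(B2)] there is a point of $\C^6$ at which $f=g=\{f,g\}=0$ and $e\ne0$;
\item[(B3)] for each $p\in\C^3$ the polynomial $f(p,\xi)+\xi_1^{a+2}$ in $\xi$
is nonzero;
\item[(B4)] for each $c\in\C^3$, $c\ne0$, the polynomial $f(x,c)+g(x,c)$ in $x$
is nonzero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:pair}
Given $a\ge3$, one can compute an admissible pair.
\end{proposition}

\Proof We check that (B1)--(B4) hold for a general pair of forms. For (B1) this
is Bertini's theorem. For a fixed nonzero $p$ or $c$, the failure of (B3) or
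(B4) imposes at least ten independent linear conditions on the pair, whereas
$p$ and $c$ depend on three parameters. For $p=0$ condition (B3) is obvious.

As for (B2), fix a point of $\F$. The equations $f=g=\{f,g\}=0$ at this point
have codimension three in the space of pairs. Indeed, at $x=(1,0,0)$,
$\xi=(0,0,1)$ the forms $x_1^{a-1}x_2\,\xi_3^{a+2}$ and
$x_1^a\,\xi_2\,\xi_3^{a}$ vanish, while their bracket does not. So for a general
pair these equations have finitely many solutions in $\F$. On the other hand,
three ample divisors in $\PP^2\times\PP^2$ have at least a curve in common.
This gives (B2).

By Proposition \ref{p:dense} an admissible pair exists. All the conditions
except (A3) can be tested by elimination theory. Condition (A3) means that a
finite reduced scheme is irreducible over $\Q$, and this is tested by factoring
polynomials. So a pair is found by enumeration.\qed

\begin{proposition}\label{p:four}
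If $(f,g)$ is an admissible pair, then $V(f+g)$ contains no irreducible
involutive subvariety of dimension four which is stable under the dilations
of $x$.
\end{proposition}

\Proof Put $\kappa=\{f,g\}$. By (B1) the surface $Y_f\cap Y_g$ is smooth and
connected, so $V(f,g)$ is irreducible. By (B2) it differs from $V(f,e)$, and by
Proposition \ref{p:inv} it is not involutive. Thus $\kappa$ does not vanish
identically on $V(f,g)$.

Introduce the vector field $X=gX_f-fX_g$. It raises the bidegree by
$(2a-1,2a+2)$, and by (\ref{euler}) we have
\begin{equation}
Xf=\kappa f,\qquad Xg=\kappa g,\qquad Xe=fg.
\label{X}
\end{equation}

Suppose that $Z$ is a subvariety of the stated kind. Since $Z\ne V(f,g)$,
neither $f$ nor $g$ vanishes on $Z$. In particular, $Z$ is not bihomogeneous.
Its images under the dilations of $\xi$ are therefore dense in a hypersurface
$V(h)$, where $h$ is an irreducible form not proportional to $f$ or $g$. On
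$V(f+g)$ we have $X=gX_{f+g}$, so $X$ is tangent to $Z$. Being bihomogeneous,
it is tangent to all the images of $Z$. Consequently,
$$
Xh=\rho\,h,
$$
where $\rho$ is a form of bidegree $(2a-1,2a+2)$ or zero.

Let $W$ be a component of $V(f,h)$ other than $V(f,g)$. The field $X$ is tangent
to $W$ and equals $gX_f$ on it, so $X_f$ is tangent to $W$. At a general point
the symplectic complement of the tangent space of $W$ is a plane. It contains
the nonzero vector $X_f$, which is orthogonal to the whole plane. Hence the
plane is isotropic, and $W$ is involutive. By Proposition \ref{p:inv} we get
$W=V(f,e)$.

Thus, the divisor of $h$ on $Y_f$ is a combination of $\Sigma_f$ and
$Y_f\cap Y_g$, which are the divisors of $e$ and $g$. By the Lefschetz theorem
the bundles $\OO(1,0)$ and $\OO(0,1)$ remain independent on $Y_f$. The same
arguments apply to $Y_g$. So we obtain congruences between forms of equal
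bidegree
\begin{equation}
h\equiv c\,e^mg^k\pmod f,\qquad h\equiv c'e^{m'}f^{k'}\pmod g
\label{cong}
\end{equation}
with nonzero constants $c,c'$.

Applying $X$ and using (\ref{X}), we find $\rho\equiv k\kappa\pmod f$ and
$\rho\equiv k'\kappa\pmod g$. Restricting to $V(f,g)$ we get $k=k'$. On the other
hand, computing $\deg_\xi h-\deg_xh$ from (\ref{cong}) we get $k=2k'$. So
$k=k'=0$ and $m=m'\ge1$. Now $\rho$ is divisible by $fg$, whose degree in $x$ is
$2a$. Therefore $\rho=0$.

Evaluating (\ref{cong}) at the point from (B2) we see that $c=c'$. So we may
assume that $h=e^m+fg\,h_1$. The equality $Xh=0$, divided by $fg$, becomes
$$
m\,e^{m-1}+2\kappa h_1+Xh_1=0.
$$
At the point from (B2) both $\kappa$ and the field $X$ vanish, while $e$ does
not. This is a contradiction.\qed

\section{The operator $L$ and its left ideal}

Let $A=A_3(\C)$. We write operators with the derivatives on the right and
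identify them with polynomials in $x$ and $\xi$. For $0\le t\le1$ assign the
weight $t$ to each $x_i$ and the weight $1-t$ to each $\xi_i$. The
{\em $t$-symbol} of an operator is its part of highest weight. For a left ideal
$I\subset A$, the $t$-symbols of its elements span an ideal
$J_t\subset\C[x,\xi]$. For rational $t$ the variety $V(J_t)$ is involutive by
Gabber's theorem \cite{G}.\footnote{If the weights are proportional to integers
$u,v$, the theorem is applied to the Rees algebra, regarded as a deformation
whose parameter is the $(u+v)$-th power of the Rees parameter.}

We need to know how $J_t$ depends on $t$. Given an ideal $J$, let $J^x$ be the
ideal spanned by the parts of highest degree in $x$ of its elements. The variety
$V(J^x)$ depends only on $V(J)$ and has the same dimension. This operation
respects finite unions, and it does not change varieties stable under the
dilations of $x$. The ideal $J^\xi$ is defined similarly. The following property
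is standard in the theory of Gr\"obner fans (see \cite{SST}). We recall its
proof in order to cover the ends of the interval.

\begin{proposition}\label{p:fan}
We have $J_t=J_{t_0}^x$ for $t$ slightly greater than $t_0<1$, and
$J_t=J_{t_0}^\xi$ for $t$ slightly less than $t_0>0$.
\end{proposition}

\Proof Order the monomials by their $t_0$-weight, then by the degree in $x$, and
then lexicographically. Take a finite Gr\"obner basis of $I$ for this order. The
$t_0$-symbols of its elements form a Gr\"obner basis of $J_{t_0}$. Their parts
of highest degree in $x$ generate $J_{t_0}^x$. For $t$ slightly greater than
$t_0$ these parts are the $t$-symbols of the same elements.

Consider the second order: by the $t$-weight and then lexicographically. It
selects the same leading monomials in our basis. So the leading ideal of $I$ for
the first order is contained in that for the second one. For each order the
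monomials outside the leading ideal form a basis of $A/I$. Hence the two leading
ideals coincide, and our basis is a Gr\"obner basis for the second order too.
Its $t$-symbols therefore generate $J_t$. The other assertion is
symmetric.\qed

Now let $T\in A_3(\Q)$ be any operator preserving each space of homogeneous
polynomials. It is a sum of forms of bidegrees $(j,j)$. Take $a\ge3$ greater
than all these $j$, and take an admissible pair $(f,g)$ for this $a$. Define $L$
by (\ref{L}). The $t$-symbol of $L$ equals
\begin{equation}
f+\xi_1^{a+2}\quad(t=0),\qquad f\quad(0<t<1),\qquad f+g\quad(t=1).
\label{symb}
\end{equation}

\begin{theorem}\label{t:main}
If $T$ kills a nonzero polynomial, then so does $L$. Otherwise $AL$ is a maximal
left ideal of $A$.
\end{theorem}

\Proof The operator $L-T$ lowers the degree. So on the polynomials of degree at
most $n$ the operators $L$ and $T$ have the same determinant. Hence one of them
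kills a nonzero polynomial if and only if the other does.

The ideal $AL$ is proper. Let $I$ be a left ideal with
$AL\subsetneq I\subsetneq A$. We have to show that $L$ kills a nonzero
polynomial. Put $Z_t=V(J_t)$. By Proposition \ref{p:fan} the dimension of $Z_t$
does not depend on $t$. It is at least three, since $Z_{1/2}$ is not empty.

An element of $I\setminus AL$ of least total degree has a $\frac12$-symbol not
divisible by $f$. As $f$ is irreducible, $\dim Z_{1/2}\le4$. By (\ref{symb}) the
variety $Z_1$ lies in $V(f+g)$, and its components are stable under the
dilations of $x$. By Proposition \ref{p:four} none of them has dimension four.
So $\dim Z_t=3$ for all $t$.

For rational $t\in(0,1)$, Proposition \ref{p:inv} shows that $Z_t$ is $V(x)$,
$V(\xi)$ or their union. For irrational $t$ the ideal $J_t$ is itself
bihomogeneous. So $Z_t$ is bihomogeneous for all $t\in(0,1)$. By Proposition
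\ref{p:fan} it is locally constant on this interval, and hence constant. Denoting
it by $Z$, we have
\begin{equation}
Z=V(J_0^x)=V(J_1^\xi)\subset V(x)\cup V(\xi).
\label{Z}
\end{equation}

Let $W\ne V(\xi)$ be a component of $Z_0$. It is stable under the dilations of
$\xi$. Suppose that its projection to the space of $x$ is infinite. Then $W$
contains points $(x^{(k)},\xi^{(k)})$ with $|\xi^{(k)}|=1$ and
$|x^{(k)}|\to\infty$. A limit point of the sequence
$(x^{(k)}/|x^{(k)}|,\,\xi^{(k)})$ lies in $V(J_0^x)$ and not in
$V(x)\cup V(\xi)$, contrary to (\ref{Z}). So $W$ is a fibre $\{x=p\}$. But this
is excluded by (\ref{symb}) and (B3). Therefore $Z_0=V(\xi)$, and by (\ref{Z})
also $Z=V(\xi)$.

By the same argument with $x$ and $\xi$ exchanged, each component of $Z_1$ is
either $V(x)$ or a fibre $\{\xi=c\}$. The first case is impossible, since then
$Z$ would contain $V(x)$. In the second case (\ref{symb}) and (B4) give $c=0$.
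So $Z_1=V(\xi)$, and $\xi_i^m\in J_1$ for some $m$ and all $i$.

The only operator with the $1$-symbol $\xi_i^m$ is $\pa_i^m$. Thus $A/I$ is a
nonzero quotient of $A/\sum_iA\,\pa_i^m$. The latter module has a finite
filtration whose factors are isomorphic to the simple module
$\C[x_1,x_2,x_3]$. Consequently, $A/I$ maps onto $\C[x_1,x_2,x_3]$. The image of
$1$ is a nonzero polynomial killed by $L$.\qed

This leads to the negative solution of the irreducibility problem.

\begin{theorem}\label{t:und}
Let $\K$ be a subfield of $\C$, and let $R$ be $A_3(\K)$ or $B_3(\K)$. The set
of operators $L\in A_3(\Q)$ such that $RL$ is a maximal left ideal of $R$ is not
recursively enumerable. In particular, no algorithm decides whether the module
$R/RL$ is simple.
\end{theorem}

\Proof Given a program, we compute $T$ by Proposition \ref{p:T}, an admissible
pair by Proposition \ref{p:pair}, and then $L$. It suffices to show that $RL$ is
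maximal if and only if the program is unbounded.

If the program is bounded, $L$ kills a nonzero polynomial $w$ with rational
coefficients. The annihilator of $w$ in $R$ is a proper left ideal containing
$L$. It also contains the first order operator $w\,\pa_1-\pa_1(w)$. This
operator is not in $RL$, since $L$ has order $a+2$.

If the program is unbounded, the module $A/AL$ is simple by Theorem
\ref{t:main}. Then so is $A_3(\K)/A_3(\K)L$, because a proper nonzero submodule
would remain such over $\C$. The module $B_3(\K)/B_3(\K)L$ is a localization of
this simple module, so it is simple or zero. It is nonzero since $L$ has
positive order.\qed

\begin{remark}\label{r:n}\rm
The left ideal generated by $L,\pa_4,\dots,\pa_n$ gives the tensor product of
our module and the polynomials in the extra variables. This product is simple
over $\C$ in the unbounded case. In the bounded case it is not simple, even
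over $\Q$ or after the localization. So the irreducibility problem is
undecidable for all $n\ge3$.

Besides, in the unbounded case every nonzero solution of the equation $Lw=0$ has
the annihilator $B_3(\C)L$, which has infinite codimension over the rational
functions. So one cannot decide whether an equation in three variables has a
nonzero rational, algebraic or holonomic solution.
\end{remark}

Finally, we turn to enveloping algebras. The reduction below is a simple variant
of Skryabin's equivalence (see the appendix to \cite{Pr}).

\begin{corollary}
Let $\gg$ be a split simple Lie algebra over $\Q$ of rank at least four. No
algorithm decides whether a finite subset of $U(\gg)$ generates a maximal left
ideal.
\end{corollary}

\Proof Put $U=U(\gg)$. Let $\theta$ be the highest root, $e_\theta$ a root
vector and $h_\theta$ the coroot. The eigenspace $\gg(1)$ of ${\rm ad}\,h_\theta$
and the vector $e_\theta$ span a Heisenberg algebra. We have $\dim\gg(1)=2m$,
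where $m+2$ is the dual Coxeter number. So $m\ge3$.

Put $z=e_\theta-1$ and consider the category of $U$-modules on which $z$ acts
locally nilpotently. It contains $M_0=U/Uz$, since ${\rm ad}\,z$ is locally
nilpotent. On any module $M$ of this category the operator
$p=\frac12e_\theta^{-1}h_\theta$ is defined and $[p,z]=1$. Hence
$M=\bigoplus_kp^k\ker z$. So the functor $M\mapsto\ker z=\Hom_U(M_0,M)$ is exact
and faithful, and $M_0$ is a finitely generated projective generator. Thus the
category is equivalent to that of modules over the algebra
$R=\{u\in U:\ zu\in Uz\}/Uz$, the inverse functor being $M_0\otimes_R-$.

The Heisenberg algebra generates a copy of $A_m(\Q)$ in $R$. The adjoint action
of its generators on $R$ is locally nilpotent. It follows that
$R=A_m(\Q)\otimes W$, where $W$ is the centralizer of $A_m(\Q)$ (see
\cite[\S4.6]{D}). Fix a maximal left ideal $J\subset W$. Since $U$ is
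noetherian, the preimage of $M_0J$ in $U$ has a finite set of generators. We fix
such a set too.

Given a program, let $I\subset A_m(\Q)$ be the left ideal generated by
$L,\pa_4,\dots,\pa_m$. The $R$-module $(A_m(\Q)/I)\otimes(W/J)$ corresponds to
the $U$-module $M_0/(M_0I+M_0J)$. A presentation of the latter is obtained by
adding lifts of the generators of $I$ to our fixed set. If the program is
bounded, the first tensor factor is not simple, and neither is the product. If
it is unbounded, the first factor is absolutely simple by Remark \ref{r:n}, and
the product is simple by the density theorem.\qed

We conclude with the questions that remain open. The first one is the
irreducibility problem for $A_2$. Our construction needs two variables for the
computation and one more to make it homogeneous. The second one concerns Lie
algebras of small rank, above all $sl(3)$. Its flag variety has dimension three,
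so we expect an analog of Theorem \ref{t:main} to hold on it. Finally, in the
theory of Laplace transformations one looks for proper quotients of the same
Gelfand--Kirillov dimension as the initial module (see \cite{GS}). Our modules
never have such quotients, so the decidability of this variant of the problem
requires another approach.

\end{document}
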